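\documentclass{article}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\CPG}{\mathrm{CPG}}
\newcommand{\NPT}{\mathrm{NPT}}
\newcommand{\Push}[1]{\mathrm{push}_{#1}}
\newcommand{\Pop}[1]{\mathrm{pop}_{#1}}
\newcommand{\Clone}[1]{\mathrm{clone}_{#1}}
\newcommand{\Col}{\mathrm{collapse}}
\newcommand{\st}[1]{\mathsf{#1}}
\newcommand{\trans}[1]{\mathrel{\vdash^{#1}}}
\newcommand{\jump}{\curvearrowright}

\title{First-Order Interpretations in Collapsible Pushdown Graphs
and Nested Pushdown Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
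\maketitle

\begin{abstract}
We show that a collapsible pushdown graph of level $3$ interprets
$(\N,+,\cdot)$. This single graph therefore interprets every collapsible
pushdown graph and every nested pushdown tree of every level. Thus, up to
first-order interpretations, the collapsible pushdown hierarchy has exactly
three levels. More generally, every class obtained by fixing the level of the
stack and the levels of the links either has decidable first-order model
checking or contains a graph that interprets arithmetic. In contrast, nested
pushdown trees of all levels are stable. We obtain complete answers, for
first-order interpretations, to Kartzow's two questions on the relationship
between these hierarchies. Nested pushdown trees of level $n$ are interpretable
in collapsible pushdown graphs of level $m$ if and only if $m\geq\min(n+1,3)$,
which refutes his conjecture for all $n\geq 3$. The converse interpretations
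exist if and only if $m=1$. We also confirm his conjecture that the modal
$\mu$-calculus is decidable on all nested pushdown trees.
\end{abstract}

\section{Introduction}

Pushdown systems with nested stacks are a standard model for the control flow
of higher-order programs. The graphs of higher-order pushdown systems have
decidable monadic second-order theories \cite{CW03}. Hague et al.\
\cite{HMOS08} added links and a collapse operation in order to capture all
recursion schemes. The resulting graphs have decidable modal $\mu$-calculus
theories, but monadic second-order logic becomes undecidable at level $2$.
Kartzow and Parys \cite{KP12} proved that each level of this hierarchy contains
new graphs.

For first-order logic, the border lies one level higher. Kartzow \cite{Kar13}
showed that the graphs of level $2$ are tree-automatic, whence their theories
are decidable. Broadbent \cite{Bro12a,Bro14} reduced Post's correspondence
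problem to first-order model checking at level $3$, and he determined which
kinds of links cause undecidability. Parys \cite{Par14} continued this analysis
for existential formulas and for other definitions of the graphs. These
undecidability results do not say which structures can be defined in such a
graph, or whether higher levels define more.

This matters for the comparison with \emph{nested pushdown trees}. Alur et al.\
\cite{ACM06} obtained these structures by unfolding a pushdown graph and joining
each call to its returns by jump edges. Kartzow \cite{Kar12} extended the
definition to all levels and proved that first-order model checking is decidable
on levels $1$ and $2$. He also interpreted the nested pushdown trees of level $n$
in the collapsible pushdown graphs of level $n+1$, and he asked two questions.
\begin{enumerate}
\item Do collapsible pushdown graphs of level $n$ suffice for this?
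\item Conversely, do the nested pushdown trees of level $n$ interpret the
  collapsible pushdown graphs of level $n$ or $n+1$?
\end{enumerate}
He conjectured that both answers are negative. He further conjectured that the
modal $\mu$-calculus is decidable on nested pushdown trees of every level.

In this paper we first determine the expressive power of level $3$.

\begin{theorem}\label{thm:arith}
There is a collapsible pushdown graph $\mathfrak G$ of level $3$ that interprets
$(\N,+,\cdot)$. A structure is interpretable in $\mathfrak G$ if and only if it
has an arithmetical presentation. In particular, $\mathfrak G$ interprets all
collapsible pushdown graphs and all nested pushdown trees, and its theory is
many-one equivalent to true arithmetic.
\end{theorem}

Theorem \ref{thm:dichotomy} extends this to every undecidable case of
Broadbent's classification. We then answer both questions for first-order
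interpretations. Let $\CPG_m$ be the class of collapsible pushdown graphs of
level $m$ and $\NPT_n$ the class of nested pushdown trees of level $n$. We write
$\mathcal C\leq\mathcal D$ if every member of $\mathcal C$ is interpretable in
some member of $\mathcal D$.

\begin{theorem}\label{thm:main}
For all $m,n\geq 1$ the following holds.
\begin{enumerate}
\item $\CPG_n\leq\CPG_m$ if and only if $m\geq\min(n,3)$.
\item $\NPT_n\leq\CPG_m$ if and only if $m\geq\min(n+1,3)$.
\item $\CPG_m\leq\NPT_n$ if and only if $m=1$.
\end{enumerate}
\end{theorem}

The negative statements hold for interpretations of any dimension, with
parameters and quotients. Finally, we prove the conjecture on the
$\mu$-calculus.

\begin{theorem}\label{thm:mu}
For every $n\geq1$, modal $\mu$-calculus model checking on $\NPT_n$, with
modalities for the jump edges, is $n$-EXPTIME-complete.
\end{theorem}

Several ingredients come from earlier work. We represent numbers as in the
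half-grid example of Hague et al.\ \cite{HMOS08}, in which the order of the
natural numbers is definable (cf.\ \cite{Kar13}). Comparing collapse targets by
first-order formulas is also the basis of Broadbent's reductions. Our addition
is a graph in which first-order variables range over all finite sets of pairs
$i\leq j$, on one fixed copy of $\N$. The stability proof rests on the
observation that Kartzow's \emph{relevant ancestors} \cite{Kar12} behave like
the weakly reachable sets of Kierstead and Yang \cite{KY03}.

\paragraph{Outline}
Section \ref{sec:prelim} recalls the two hierarchies and the notion of
interpretation. In Section \ref{sec:arith} we interpret arithmetic in
collapsible pushdown graphs. Section \ref{sec:stable} shows that nested pushdown
trees are stable. In Section \ref{sec:compare} we treat the two lowest levels
and complete the proof of Theorem \ref{thm:main}. Section \ref{sec:mu} deals
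with the $\mu$-calculus, and Section \ref{sec:conclusion} lists the questions
that we do not settle.

\section{Preliminaries and Basic Definitions}\label{sec:prelim}

\subsection{First-Order Interpretations}

All structures have finite relational signatures. In particular, we regard $+$
and $\cdot$ as ternary relations.

\begin{definition}
A structure $\mathfrak A$ is \emph{interpretable} in $\mathfrak B$ if there are
a number $d$, a set $D\subseteq B^d$ and a surjection $f:D\to A$ such that $D$,
the preimage of equality and the preimages of all relations of $\mathfrak A$ are
first-order definable in $\mathfrak B$ with parameters. We call $d$ the
\emph{dimension} of the interpretation.
\end{definition}

Interpretability is transitive. A structure has an \emph{arithmetical
presentation} if it is isomorphic to a structure whose domain is a subset of
$\N$ and whose domain and relations are definable in $(\N,+,\cdot)$. Coding
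tuples by numbers and choosing least representatives, one sees that these are
exactly the structures interpretable in $(\N,+,\cdot)$.

\subsection{Collapsible Pushdown Graphs}

Fix a finite alphabet $\Sigma$ with a bottom symbol $\bot$. A \emph{$1$-stack}
is a word in $\bot(\Sigma\setminus\{\bot\})^*$. For $n\geq2$, an
\emph{$n$-stack} is a nonempty list $s=s_1:\dots:s_k$ of $(n-1)$-stacks. The top
is always on the right. The \emph{width} $|s|$ is the length of the list, or of
the word if $n=1$. We enclose a $2$-stack in square brackets when it is an entry
of a $3$-stack.

The operation $\Push{\sigma}$ appends $\sigma\neq\bot$ to the topmost word. For
$k\geq2$, $\Clone{k}$ duplicates the last entry of the topmost $k$-stack. For
$k\geq 1$, $\Pop{k}$ removes this entry, and is undefined if it is the only one.
We call $\Push{\sigma}$ a push of level $1$ and $\Clone{k}$ a push of level $k$.

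In a collapsible stack, letters may carry links. For $2\leq k\leq n$, the
operation $\Push{\sigma,k}$ appends $\sigma$ with a \emph{link of level $k$}.
The value of this link is the width of the topmost $k$-stack minus one. Clone
operations copy links unchanged. If the topmost letter has a link of level $k$
and value $\ell\geq1$, then $\Col$ shortens the topmost $k$-stack to its first
$\ell$ entries. We omit links of level $1$, since collapsing along them is the
same as $\Pop1$.

\begin{definition}
A \emph{collapsible pushdown system of level $n$} consists of $\Sigma$, a finite
set $Q$ of states, an initial state, and a finite set $\Delta$ of transitions
$\delta=(q,\sigma,q',\mathrm{op})$. We write $(q,s)\trans{\delta}(q',s')$ if the
topmost letter of $s$ is $\sigma$ and $s'=\mathrm{op}(s)$. The initial
configuration consists of the initial state and the $n$-stack containing only
$\bot$. The \emph{graph} of the system consists of all reachable configurations,
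with the relations $\trans{\delta}$ for $\delta\in\Delta$. A system without
links is called an \emph{$n$-PS}.
\end{definition}

Suppose that some transitions are declared silent and the others visible. The
\emph{$\varepsilon$-contraction} of the graph keeps the initial configuration
and the targets of visible edges. For visible $\delta$, its $\delta$-edges are
given by sequences of silent steps followed by a $\delta$-step. The class
$\CPG_n$ consists of uncontracted graphs, as in \cite{Kar12}.

\subsection{Nested Pushdown Trees}

\begin{definition}[\cite{Kar12}]
The \emph{nested pushdown tree} of an $n$-PS has as nodes the finite runs from
the initial configuration. We write $x\trans{\delta}y$ if $y$ extends $x$ by the
transition $\delta$. There is a \emph{jump edge} $x\jump y$ if $y$ extends $x$
by a run that starts with a push of level $n$ applied to some stack $s$, ends
with a $\Pop{n}$ that produces $s$, and does not visit $s$ in between.
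\end{definition}

We write $x\preceq y$ if $x$ is an initial segment of $y$. We then call $x$ an
ancestor of $y$ and $y$ a descendant of $x$. By $|x|$ we denote the width of the
last stack of $x$.

\begin{remark}\label{rem:jump}
After a push of level $n$ on $s$, the first $|s|$ entries stay unchanged as long
as the width exceeds $|s|$. Hence $x\jump y$ implies that $|x|=|y|$ and that
$|z|>|x|$ for all $x\prec z\prec y$. In particular, every node has at most one
incoming jump edge.
\end{remark}

\section{Arithmetic in Collapsible Pushdown Graphs}\label{sec:arith}

\subsection{A System that Stores Finite Relations}

We first explain the idea. The system pushes letters $a_0,a_1,\dots,a_{N-1}$
such that $a_k$ has a link to the stack representing the number $k$. In order to
store a pair $i\leq j$, it exposes $a_j$ and $a_i$ in two copies of the topmost
word and preserves this situation by a $\Clone3$. In the new $2$-stack it
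discards both copies and pushes a letter $r$, whose link points to the preserved
situation. All $a_k$ are now available again, so the next pair can be chosen
freely.

A formula accesses the stored pairs through \emph{probes}. A probe is a
configuration in which a further copy of the topmost word has been shortened to
one of the letters $r$. A single $\Pop3$ edge leads from each probe back to the
whole list. Thus, one quantifier suffices to range over all stored pairs.

\begin{definition}
Let $\mathfrak G$ be the graph of the following system of level $3$. Its
alphabet is $\{\bot,a,r\}$ and its initial state is $\st{num}$.
\[
\begin{array}{rllll}
 &\text{state}&\text{top letter}&\text{operation}&\text{new state}\\\hline
1&\st{num}&\bot,a&\Clone3&\st{inc}\\
2&\st{inc}&\bot,a&\Push{a,3}&\st{num}\\\hline
3&\st{num},\st{rel}&a,r&\Clone2&\st{fst}\\
4&\st{fst}&a,r&\Pop1&\st{fst}\\
5&\st{fst}&a&\Clone2&\st{snd}\\
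6&\st{snd}&a&\Pop1&\st{snd}\\
7&\st{snd}&a&\Clone3&\st{d}_2\\
8&\st{d}_2&a&\Pop2&\st{d}_1\\
9&\st{d}_1&a&\Pop2&\st{d}_0\\
10&\st{d}_0&a,r&\Push{r,3}&\st{rel}\\\hline
11&\st{rel}&r&\Clone3&\st{probe}\\
12&\st{probe}&r&\Pop1&\st{probe}\\
13&\st{probe}&r&\Pop3&\st{rel}\\
14&\st{probe}&r&\Col&\st{low}\\
15&\st{low}&a&\Pop2&\st{high}\\
16&\st{low},\st{high}&a&\Col&\st{num}
\end{array}
\]
We write $\trans{i}$ for the union of the edge relations of row $i$.
\end{definition}

Let $a_k$ be the letter $a$ with link value $k+1$, and set
\[
  w_k:=\bot a_0\dots a_k,\qquad b_k:=[\bot]:[w_0]:\dots:[w_{k-1}].
\]
The stack $b_k$ has width $k+1$, and $b_0$ is the initial stack.

A \emph{list} consists of a number $N\geq1$ and pairs
$(i_1,j_1),\dots,(i_m,j_m)$, where $m\geq0$ and $0\leq i_l\leq j_l<N$. Given a
list, let $r_l$ be the letter $r$ with link value $N+l$. We define
\begin{align*}
  v_l&:=w_{N-1}r_1\dots r_l &&(0\leq l\leq m),\\
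  e_0&:=b_{N-1},\\
  e_l&:=e_{l-1}:[v_{l-1}:w_{j_l}:w_{i_l}] &&(1\leq l\leq m),\\
  t_l&:=e_l:[v_l] &&(0\leq l\leq m).
\end{align*}
Then $t_0=b_N$. The stack $e_l$ has width $N+l$ and is an initial segment of
$t_m$. For $k<N$, the stack $b_k$ is an initial segment of $e_l$. Consequently,
for $1\leq l\leq m$,
\begin{equation}\label{eq:links}
  \Col(t_m:[v_l])=e_l,\qquad \Col(e_l)=b_{i_l},\qquad
  \Col(\Pop2(e_l))=b_{j_l}.
\end{equation}

\begin{lemma}\label{lem:reach}
The vertices of $\mathfrak G$ are exactly the following configurations, where
$k$ ranges over $\N$ and the other stacks range over all lists.
\[
\begin{array}{lll}
\text{state}&\text{stack}&\text{condition}\\\hline
\st{num}&b_k&\\
\st{inc}&\Clone3(b_k)&\\
\st{fst}&e_m:[v_m:v]&v\text{ a nonempty prefix of }v_m\\
\st{snd}&e_m:[v_m:w_j:v]&j<N,\ v\text{ a nonempty prefix of }w_j\\
\st{d}_h&\Pop2^{\,2-h}(\Clone3(e_m))&m\geq1,\ 0\leq h\leq2\\
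\st{rel}&t_m&m\geq1\\
\st{probe}&t_m:[v_l]&m\geq1,\ 0\leq l\leq m\\
\st{low}&e_m&m\geq1\\
\st{high}&\Pop2(e_m)&m\geq1
\end{array}
\]
\end{lemma}

\begin{proof}
We first show that these configurations are reachable. Rows 1 and 2 lead from
$(\st{num},b_k)$ to $(\st{num},b_{k+1})$. Now consider a stack $t_m$, in state
$\st{num}$ if $m=0$ and in state $\st{rel}$ otherwise. Rows 3--6 produce exactly
the listed configurations with states $\st{fst}$ and $\st{snd}$. Row 7 applies
exactly if the stack is $e_m:[v_m:w_j:w_i]$ with $i\leq j<N$. This is the stack
$e_{m+1}$ of the list extended by $(i,j)$. Rows 7--9 turn it into
$e_{m+1}:[v_m]$. Row 10 then pushes $r$ with link value $|e_{m+1}|=N+m+1$, which
yields $t_{m+1}$. By induction, every $(\st{rel},t_m)$ with $m\geq1$ is
reachable. Rows 11, 12, 14 and 15 produce the remaining configurations.

Conversely, the listed set contains the initial configuration, and we have just
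seen that it is closed under rows 1--10. Closure under rows 11, 12 and 15 is
immediate. Row 13 leads from $(\st{probe},t_m:[v_l])$ to $(\st{rel},t_m)$. By
\eqref{eq:links}, row 14 leads to $(\st{low},e_l)$ with $l\geq1$, which belongs
to the list of the first $l$ pairs. Again by \eqref{eq:links}, row 16 leads to
some $(\st{num},b_k)$.
\end{proof}

\subsection{Definition of Addition and Multiplication}

We identify $k\in\N$ with the vertex $(\st{num},b_k)$. By Lemma \ref{lem:reach},
the numbers are the vertices with an outgoing $\trans1$-edge. The formula
$\exists z\,(x\trans1z\land z\trans2y)$ expresses $y=x+1$. Hence $0$ is
definable as well. Set
\[
  M(z,x,y):=\exists p\,\exists c\,\exists c'\,
  (p\trans{13}z\land p\trans{14}c\land c\trans{16}x\land
   c\trans{15}c'\land c'\trans{16}y).
\]

\begin{lemma}\label{lem:relations}
As $z$ ranges over the vertices of $\mathfrak G$, the set
$\{(x,y):\mathfrak G\models M(z,x,y)\}$ ranges over exactly the finite subsets
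of $\{(i,j)\in\N^2:i\leq j\}$.
\end{lemma}

\begin{proof}
If the state of $z$ is not $\st{rel}$, the set is empty. Otherwise,
$z=(\st{rel},t_m)$ for some list. By Lemma \ref{lem:reach}, the vertices $p$
with $p\trans{13}z$ are the configurations $(\st{probe},t_m:[v_l])$ with
$1\leq l\leq m$. For such a vertex $p$, \eqref{eq:links} shows that the
remaining conjuncts can be satisfied if and only if $x=i_l$ and $y=j_l$. Thus,
the set consists of the pairs of the list. Every list with $m\geq1$ occurs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arith}]
We use the usual definition of a recursive function by finite tables of its
values. In the following formulas, all variables except $z$ range over numbers.
Let $\mathrm{Add}(x,y,s)$ be
\begin{align*}
\exists z\,\Bigl(M(z,y,s)\land\forall u,v\,\bigl(&M(z,u,v)\to
  (u=0\land v=x)\lor{}\\
  &\exists u',v'\,(M(z,u',v')\land u=u'+1\land v=v'+1)\bigr)\Bigr).
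\end{align*}
If $z$ is a witness, then induction on $u$ shows that $M(z,u,v)$ implies
$v=x+u$. Hence $s=x+y$. Conversely, if $s=x+y$, then Lemma \ref{lem:relations}
applied to $\{(u,x+u):u\leq y\}$ provides a witness.

Let $\mathrm{Mul}(x,y,s)$ be the disjunction of $x=0\land s=0$ and
\begin{align*}
\exists z\,\Bigl(M(z,y,s)\land\forall u,v\,\bigl(&M(z,u,v)\to
  (u=0\land v=0)\lor{}\\
  &\exists u',v'\,(M(z,u',v')\land u=u'+1\land\mathrm{Add}(x,v',v))\bigr)\Bigr).
\end{align*}
For a witness $z$, $M(z,u,v)$ implies $v=xu$. If $x\geq1$ and $s=xy$, then
$u\leq xu$ for all $u$, and $\{(u,xu):u\leq y\}$ provides a witness. We conclude
that $\mathfrak G$ interprets $(\N,+,\cdot)$ in dimension $1$ and without
parameters.

Configurations and runs are finite objects. Under a natural coding, the domain
and the relations of every collapsible pushdown graph and of every nested
pushdown tree are recursively enumerable. The same holds for
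$\varepsilon$-contractions. So all these structures have arithmetical
presentations. In particular, $\mathfrak G$ and $(\N,+,\cdot)$ interpret each
other without parameters. Hence they interpret the same structures, and
translating sentences gives many-one reductions between their theories.
\end{proof}

\subsection{Links of Level 2}

The graph $\mathfrak G$ uses links of level $3$. Links of level $2$ cannot lead
from one $2$-stack to another. They still allow a formula to compare numbers
stored in two consecutive $2$-stacks, and this suffices to check the computation
of a counter machine.

\begin{proposition}\label{prop:two}
Among the systems that only use links of level $2$, there is one of level $4$
whose graph interprets $(\N,+,\cdot)$, and one of level $3$ whose
$\varepsilon$-contraction interprets $(\N,+,\cdot)$.
\end{proposition}

\begin{proof}
Fix two counter machines that accept the graphs of addition and of
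multiplication \cite{Min67}. Treating the instruction number as a counter, we
may assume that the configurations of both machines are tuples in $\N^d$, and
that the initial configuration on input $(x,y,s)$ is $(x,y,s,0,\dots,0)$. The
step relations and the acceptance conditions are Boolean combinations of
equations
\begin{equation}\label{eq:atoms}
  u=v,\qquad u=v+1,\qquad u=k,
\end{equation}
where $u,v$ are components of the configurations and $k$ is a constant.

\emph{Frames.} Define $a_k$ and $w_k$ as before, but with links of level $2$.
Alternating $\Clone2$ and $\Push{a,2}$ produces the $2$-stacks
$c_k:=\bot:w_0:\dots:w_{k-1}$. Let $\ell_1,\dots,\ell_d$ be new letters. A
\emph{frame of size $N$} for $\bar x\in\{0,\dots,N-1\}^d$ is a $2$-stack
\[
  c_N:w_{x_{\pi(1)}}\ell_{\pi(1)}:\dots:w_{x_{\pi(d)}}\ell_{\pi(d)},
\]
where $\pi$ is a permutation with $x_{\pi(1)}\geq\dots\geq x_{\pi(d)}$. We use
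three routines, each of which needs only finitely many states.
\begin{itemize}
\item \emph{Build} repeats the following $d$ times. It applies $\Clone2$,
  removes the topmost letter if it is some $\ell_j$, and pops any number of
  letters $a$. If an $a$ remains on top, it pushes some $\ell_j$ that it has not
  used yet. From $c_N$, this produces exactly the frames of size $N$.
\item \emph{Append} applies $\Clone3$, then $\Pop2$ exactly $d$ times, and then
  Build. This puts an arbitrary frame of the same size on top of a given frame.
\item \emph{Read$_j$} applies $\Pop2$ until $\ell_j$ is on top, then $\Pop1$ and
  $\Col$, and enters a state $\st{val}$. In at most $d+1$ steps, it replaces a
  topmost frame for $\bar x$ by $c_{x_j}$. Hence its effect is first-order
  definable.
\end{itemize}
The state $\st{val}$ is the same for all $j$. Its only transition applies
$\Pop2$ and stays in $\st{val}$. This turns $c_{k+1}$ into $c_k$, and it is not
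applicable to $c_0$. We obtain the following property.
\begin{itemize}
\item[$(*)$] Suppose that the stacks of two vertices differ at most in their
  topmost frames, and that the reading routines can be started at both vertices.
  Then all equations \eqref{eq:atoms} between components of the two frames are
  expressed by first-order formulas.
\end{itemize}

\emph{Level $4$.} We enclose $3$-stacks in angle brackets. The system creates
some $c_N$, runs Build and enters a state $\st{in}$. From there, a $\Clone4$
leads to a state $\st{write}$, where Append can be run repeatedly. Another
$\Clone4$ leads to a state $\st{check}$, where $\Pop3$ can be applied
repeatedly. From $\st{check}$, a $\Clone3$ leads to a state $\st{copy}$. There
are $\Pop4$ transitions from $\st{check}$ to $\st{write}$ and from $\st{write}$
to $\st{in}$. The reading routines can be started in $\st{in}$, $\st{check}$ and
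$\st{copy}$. There are no other transitions. Thus, the vertices with states
$\st{in}$, $\st{write}$ and $\st{check}$ have exactly the stacks
\[
  \langle F_1\rangle,\qquad
  \langle F_1\rangle:\langle F_1:\dots:F_m\rangle,\qquad
  \langle F_1\rangle:\langle F_1:\dots:F_m\rangle:\langle F_1:\dots:F_l\rangle,
\]
respectively, where $F_1,\dots,F_m$ are frames of equal size and $1\leq l\leq m$.

As numbers we take the results of the reading routines started in state
$\st{in}$. There is exactly one for each $k\in\N$, namely the vertex with state
$\st{val}$ whose only $2$-stack is $c_k$.

Let $z$ be a vertex with state $\st{write}$ and frames $F_1,\dots,F_m$. Its
$\Pop4$-successor gives access to the components of $F_1$ as numbers. Its
$\Pop4$-predecessors are the vertices $y_1,\dots,y_m$ with state $\st{check}$,
one for each $l$. If $l\geq2$, then a $\Pop3$ edge followed by a $\Clone3$ edge
leads from $y_l$ to a vertex whose stack is that of $y_l$ with the topmost frame
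$F_l$ replaced by $F_{l-1}$. By $(*)$, a formula about $y_l$ can state that the
machine moves from $F_{l-1}$ to $F_l$.

Hence a formula can state that there is a $z$ such that $F_1$ is the initial
configuration on input $(x,y,s)$, all steps are correct, and some $F_l$ is
accepting. Every finite computation fits into frames of sufficiently large size.
So this formula defines the relation accepted by the machine.

\emph{Level $3$.} We omit the state $\st{in}$ and all operations of level $4$.
The system enters $\st{write}$ after the first Build. From $\st{write}$, it may
silently apply any number of $\Pop3$ operations and push a dummy letter, using
auxiliary states. A visible transition then pops this letter and enters
$\st{check}$. All other transitions are visible. In the
$\varepsilon$-contraction, the vertex $(\st{write},\langle F_1:\dots:F_m\rangle)$
has an edge to each $y_l=(\st{check},\langle F_1:\dots:F_l\rangle)$. The vertex
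$y_1$ is the one without an outgoing $\Pop3$ edge, and it takes the role of the
vertex with state $\st{in}$. The rest of the argument is unchanged.
\end{proof}

\begin{theorem}\label{thm:dichotomy}
Let $n\geq1$ and $K\subseteq\{2,\dots,n\}$. Consider the systems of level $n$
whose links have levels in $K$. Let $\mathcal C$ be either the class of their
graphs or the class of their $\varepsilon$-contractions. Then first-order model
checking on $\mathcal C$ is decidable, or some member of $\mathcal C$ interprets
$(\N,+,\cdot)$.
\end{theorem}

\begin{proof}
Model checking is decidable if $K=\emptyset$ \cite{CW03}, if $n\leq2$
\cite{Kar13}, and for uncontracted graphs if $n=3$ and $K=\{2\}$ \cite{Bro12b}.
If $K$ contains some $k\geq3$, we replace level $3$ by level $k$ in the
operations of the system for $\mathfrak G$. The resulting graph is isomorphic to
$\mathfrak G$. Proposition \ref{prop:two} covers the remaining cases.
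\end{proof}

\section{Stability of Nested Pushdown Trees}\label{sec:stable}

A structure is \emph{stable} if for every formula $\varphi(\bar x,\bar y)$ there
is a bound on the length of sequences $(\bar a_i,\bar b_i)_i$ such that
$\varphi(\bar a_i,\bar b_j)$ holds exactly for $i<j$. A stable structure does
not interpret any infinite linear order. Indeed, representatives of an
increasing sequence, extended by the parameters, would form such sequences of
every length.

We use a sparsity criterion. An \emph{$r$-subdivision} of the complete graph
$K_m$ arises by replacing its edges by internally disjoint paths of length at
most $r$. The $m$ original vertices are called branch vertices.

\begin{theorem}[Podewski and Ziegler \cite{PZ78}; see also \cite{AA14}]
\label{thm:PZ}
Let $\mathfrak A$ be a structure with finitely many unary and binary relations.
Suppose that for every $r$ there is an $m$ such that the underlying undirected
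graph contains no $r$-subdivision of $K_m$ as a subgraph. Then $\mathfrak A$ is
stable.
\end{theorem}

For the rest of this section, we fix a nested pushdown tree of any level. Paths
may use transition edges and jump edges in both directions. Adjacent nodes are
comparable under $\preceq$, and their widths differ by at most $1$. The next two
lemmas are close to Kartzow's bound on the number of relevant ancestors
\cite{Kar12}. The step from the first to the second follows \cite{KY03}.

\begin{lemma}\label{lem:strong}
For a node $x$ and $r\geq1$, let $S_r(x)$ be the set of all $z\prec x$ for which
there is a path of length at most $r$ from $x$ to $z$ whose other nodes are
descendants of $x$. Then $|S_r(x)|\leq r+1$.
\end{lemma}

\begin{proof}
Let $y$ be the node before $z$ on such a path, so $z\prec x\preceq y$. If $z$
and $y$ are joined by a transition edge, then $y=x$ and $z$ is the parent of
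$x$. Otherwise, $z\jump y$. By Remark \ref{rem:jump}, $|z|=|y|\leq|x|$, and all
nodes strictly between $z$ and $x$ have width greater than $|z|$. Thus, $z$ is
the last proper ancestor of $x$ of width $|z|$. Since $y$ has distance less than
$r$ from $x$, we have $|x|-r<|z|\leq|x|$. This leaves at most $r$ possibilities
for $z$.
\end{proof}

\begin{lemma}\label{lem:weak}
Every finite path contains a node, its \emph{top}, that is an ancestor of all
its nodes. The paths of length at most $r$ that start in a given node $x$ have
at most $(r+2)^r$ different tops.
\end{lemma}

\begin{proof}
Fix a path of length at most $r$ starting in $x_0:=x$. Given $x_i$, let
$x_{i+1}$ be the first later node of the path that is not a descendant of $x_i$,
if there is one. This node is adjacent to a descendant $y$ of $x_i$. It is not a
descendant of $y$, so it is an ancestor of $y$. Hence it is comparable with
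$x_i$, and therefore $x_{i+1}\prec x_i$. This shows that $x_{i+1}\in S_r(x_i)$.

The sequence ends with some $x_k$, where $k\leq r$. Every node of the path is a
descendant of some $x_i$ and thus of $x_k$. So $x_k$ is the top. By Lemma
\ref{lem:strong}, there are at most $\sum_{k=0}^r(r+1)^k\leq(r+2)^r$
possibilities for it.
\end{proof}

\begin{theorem}\label{thm:stable}
Every nested pushdown tree is stable, and so is every expansion of it by
finitely many unary predicates.
\end{theorem}

\begin{proof}
Suppose that the underlying graph contains an $r$-subdivision of $K_m$. To each
of its $\binom m2$ paths we assign a pair $(x,z)$, where $z$ is the top of the
path and $x$ is an endpoint different from $z$. This pair determines the path.
If $z$ is an inner node, it lies on only one of the paths, and otherwise $x$ and
$z$ are the two endpoints. Lemma \ref{lem:weak} yields
$\binom m2\leq m(r+2)^r$, whence $m\leq2(r+2)^r+1$. Unary predicates do not
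change the underlying graph, so Theorem \ref{thm:PZ} applies.
\end{proof}

\begin{corollary}\label{cor:order}
There is a collapsible pushdown graph of level $2$ that is not interpretable in
any nested pushdown tree.
\end{corollary}

\begin{proof}
We use a variant of the example from \cite{HMOS08,Kar13}. By alternating
$\Clone2$ and $\Push{a,2}$, the system reaches the configurations
$(\st{num},c_k)$, where $c_k$ is as in the proof of Proposition \ref{prop:two}.
Another $\Clone2$ transition leads from $\st{num}$ to $\st{probe}$. In
$\st{probe}$, the system may apply $\Pop1$, or it may return to $\st{num}$ by
$\Pop2$ or by $\Col$. There is a vertex with a $\Pop2$ edge to $(\st{num},c_k)$
and a collapse edge to $(\st{num},c_i)$ if and only if $i<k$. So the graph
interprets $(\N,<)$, and Theorem \ref{thm:stable} gives the claim.
\end{proof}

\section{Comparison of the Two Hierarchies}\label{sec:compare}

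\subsection{Collapsible Pushdown Graphs of Level 1}

\begin{proposition}\label{prop:cpg1}
$\CPG_1\leq\NPT_n$ for every $n\geq1$.
\end{proposition}

\begin{proof}
Fix a system of level $1$ with state set $Q$. By B\"uchi's theorem \cite{Buc64},
the set of words $w$ such that $(q,\bot w)$ is reachable is regular for each
$q\in Q$. Choose a complete deterministic finite automaton whose state set $P$
is disjoint from $Q$, with subsets $P_q\subseteq P$ that accept these languages.

We define an $n$-PS with states $P\cup Q$ that starts in the initial state of
the automaton. In a state $p\in P$, it may push a letter $\sigma$ and move to
the $\sigma$-successor of $p$. If $p\in P_q$, it may also push a new letter and
stop in state $q$. There are no pop transitions, whence there are no jump edges.

The resulting tree has one node $x_w$ for every word $w$. This node has a leaf
child $y_{q,w}$ in state $q$ exactly if $(q,\bot w)$ is reachable. We represent
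$(q,\bot w)$ by $y_{q,w}$. The edge labels show $q$ and the last letter of $w$.
A push or a pop corresponds to passing from $x_w$ to a child or to the parent.
Hence all edges of the given graph are first-order definable.
\end{proof}

\begin{remark}
This fails for $\varepsilon$-contractions. A system that pushes letters and may
silently pop any number of them before a visible pop defines $(\N,<)$.
\end{remark}

For the other direction we use the Lascar rank $U$. A structure of bounded
degree is mutually algebraic, and the theory of an infinite mutually algebraic
structure is weakly minimal \cite[Theorem 3.3]{Las13}. That is, every element of
every model has $U$-rank at most $1$. We also need two standard facts, which
hold for imaginary elements as well \cite{Pil96}. First, $U(a/b)=0$ if and only
if $a$ is algebraic over $b$. Second, finite ranks are additive:
$U(ab)=U(a/b)+U(b)$.

\begin{proposition}\label{prop:npt1}
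There is a nested pushdown tree of level $1$ that is not interpretable in any
structure of bounded degree. In particular, $\NPT_1\not\leq\CPG_1$.
\end{proposition}

\begin{proof}
Consider the $1$-PS with initial state $p$ and transitions
\[
 (p,\bot,q,\Push a),\quad(q,a,q',\Push b),\quad
 (q',b,q,\Pop1),\quad(q,a,p,\Pop1).
\]
The set $X$ of runs ending in state $p$ is definable. Every node of $X$ has
infinitely many jump successors in $X$, and every node has at most one jump
predecessor.

Suppose that this tree has an interpretation of dimension $d$ in a structure of
bounded degree. We name the parameters by constants and pass to a saturated
elementary extension. By additivity, $d$-tuples have rank at most $d$. Hence all
elements of the interpreted structure have rank at most $d$.

Choose $x_0\in X$. Given $x_i$, saturation provides a jump successor
$x_{i+1}\in X$ that is not algebraic over $x_i$. Since $x_i$ is definable from
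$x_{i+1}$,
\[
  U(x_{i+1})=U(x_{i+1}x_i)=U(x_{i+1}/x_i)+U(x_i)\geq U(x_i)+1.
\]
Thus $U(x_{d+1})>d$, a contradiction. Finally, every graph in $\CPG_1$ has
bounded degree, because each transition of level $1$ is a partial injection on
configurations.
\end{proof}

\subsection{Collapsible Pushdown Graphs of Level 2}

A structure is \emph{tree-automatic} if its elements can be represented
injectively by finite labelled binary trees such that the domain and all
relations are recognised by finite tree automata. An automaton reads a tuple of
trees by superposing them. Every graph in $\CPG_2$ is tree-automatic
\cite{Kar13}. Moreover, every structure interpretable in a tree-automatic
structure is tree-automatic; see \cite{Blu99}, and \cite{CL07} for quotients.
The next lemma is a growth argument of the kind used in \cite{Blu99}.

\begin{lemma}\label{lem:growth}
Let $X$ be an infinite definable set and $E$ a definable binary relation in a
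tree-automatic structure. Suppose that every element of $X$ has finitely many
$E$-successors. Then there is a constant $c$ such that, for every $m\geq1$, at
least $m$ elements of $X$ have at most $2^{cm}$ $E$-successors.
\end{lemma}

\begin{proof}
Let $h$ be the number of states of an automaton for $E$. Let $t\in X$ and
$(t,t')\in E$. A subtree of $t'$ outside the domain of $t$ has height at most
$h$, because otherwise pumping inside this subtree would give infinitely many
successors of $t$. Hence, if $t$ has $k$ nodes, then the domains of all its
successors lie in one set of $O(k)$ positions. So $t$ has at most $2^{O(k)}$
successors.

The set $X$ is an infinite regular tree language. Pumping one of its members
yields, for every $m$, at least $m$ trees in $X$ with $O(m)$ nodes.
\end{proof}

\begin{proposition}\label{prop:npt2}
There is a nested pushdown tree of level $2$ that is not tree-automatic. In
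particular, $\NPT_2\not\leq\CPG_2$.
\end{proposition}

\begin{proof}
Consider the $2$-PS with initial state $p$ and the following transitions, where
$\sigma\in\{\bot,a\}$:
\begin{align*}
 &(p,\sigma,p,\Push a), &&(p,\sigma,q,\Clone2),\\
 &(q,a,q',\Pop1), &&(q',\sigma,q,\Clone2),\\
 &(q,\bot,q,\Pop2), &&(q,\bot,q'',\Push b),\qquad(q'',b,q,\Pop2).
\end{align*}
For a $2$-stack $s$, a \emph{return} from $(q,s:\bot a^k)$ is a run that ends
with its first visit of the stack $s$. All returns end in state $q$, and their
number $T(k)$ does not depend on $s$. The last three transitions give $T(0)=2$.
A return from $(q,s:\bot a^{k+1})$ first moves to $(q,s:\bot a^k:\bot a^k)$ and
then consists of two arbitrary returns. Hence $T(k+1)=T(k)^2$, so
$T(k)=2^{2^k}$.

The runs ending in state $p$ form a definable set $X=\{x_0,x_1,\dots\}$, where
$x_k$ is the unique such run with last stack $\bot a^k$. The node $x_k$ has
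exactly $T(k)$ jump successors. Among any $m$ elements of $X$, one therefore has
at least $2^{2^{m-1}}$ jump successors. By Lemma \ref{lem:growth}, the tree is
not tree-automatic.
\end{proof}

\begin{remark}
Thus, Kartzow's decidability theorem for $\NPT_2$ cannot be obtained from
tree-automatic presentations. Since $\NPT_1\leq\CPG_2$, we also obtain
$\NPT_2\not\leq\NPT_1$.
\end{remark}

\subsection{Proof of the Classification}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A system may ignore its highest level, so $\CPG_m\subseteq\CPG_{m+1}$ up to
isomorphism. Statement (3) follows from Proposition \ref{prop:cpg1} and
Corollary \ref{cor:order}.

We turn to (2). For $m\geq3$, Theorem \ref{thm:arith} gives the interpretations.
Kartzow \cite[Section 3]{Kar12} shows that $\NPT_1\leq\CPG_2$, and that
$\NPT_n\leq\NPT_{n'}$ for $n\leq n'$. The remaining cases are $m=1$, and $m=2$
with $n\geq2$. They are excluded by Propositions \ref{prop:npt1} and
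\ref{prop:npt2}, respectively.

The positive part of (1) follows from the inclusions and Theorem
\ref{thm:arith}. If $\CPG_2\leq\CPG_1$, then $\NPT_1\leq\CPG_1$. If
$\CPG_3\leq\CPG_2$, then $\NPT_2\leq\CPG_2$. Both contradict (2). Together with
the inclusions, this proves the negative part of (1).
\end{proof}

\section{Modal $\mu$-Calculus on Nested Pushdown Trees}\label{sec:mu}

We consider formulas with modalities $\langle\delta\rangle$ for the transitions,
a modality $\langle\jump\rangle$ for the jump edges, and their duals. The model
checking problem asks, for a given $n$-PS and a given formula, whether the
formula holds at the root of the nested pushdown tree. Alur et al.\ \cite{ACM06}
treated level $1$. On the graphs of $n$-PS, where there are no jump edges,
$\mu$-calculus model checking is $n$-EXPTIME-complete
\cite{Cac03,CaWa07,HMOS08}. We reduce to this problem by the standard device of
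marking the stack before a call.

\begin{proof}[Proof of Theorem \ref{thm:mu}]
A graph is bisimilar to its unfolding. Hence the lower bound already holds for
formulas without jump modalities.

For the upper bound, let $\mathcal N$ be an $n$-PS. We expand its graph by an
edge $(q,s)\jump(q',s)$ whenever some run between these configurations satisfies
the conditions for a jump edge. Call the result $\mathfrak H$. The possible
extensions of a run depend only on its last configuration. So mapping each run
to its last configuration is a bisimulation between the nested pushdown tree and
$\mathfrak H$, and it suffices to evaluate formulas in $\mathfrak H$.

We extend $\mathcal N$ to an $n$-PS $\mathcal N'$ with a new letter $\#$, a copy
$\hat q$ of every state $q$, some auxiliary states, and the following
transitions.
\begin{itemize}
\item Let $(q,\sigma,q_1,\mathrm{op})$ be a transition of $\mathcal N$ where
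  $\mathrm{op}$ is a push of level $n$. In state $q$ with $\sigma$ on top,
  $\mathcal N'$ may apply $\Push\#$, then $\mathrm{op}$, then $\Pop1$ if
  $n\geq2$, and enter $\hat q_1$.
\item For every transition $(q,\sigma,q',\mathrm{op})$ of $\mathcal N$, there is
  a transition $(\hat q,\sigma,\hat q',\mathrm{op})$.
\item For every state $q$, there is a transition $(\hat q,\#,q,\Pop1)$.
\end{itemize}
Let $\st{call}$ be the set of the $\Push\#$ transitions, $\st{ret}$ the set of
transitions of the third kind, and $\st{sim}$ the set of all other new
transitions.

Suppose that a sequence of the first kind is applied to a configuration $(q,s)$
of $\mathcal N$. The resulting stack consists of $\Push\#(s)$ followed by the
last entry of $\mathrm{op}(s)$, and this entry does not contain $\#$. From here,
$\mathcal N'$ simulates $\mathcal N$ step by step until the simulated run first
returns to $s$. Exactly at this moment $\#$ is on top, and only a transition
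from $\st{ret}$ applies. Consequently, the paths from $(q,s)$ with labels in
$\st{call}\;\st{sim}^*\;\st{ret}$ end in exactly the jump successors of $(q,s)$
in $\mathfrak H$.

We translate formulas by replacing each subformula $\langle\jump\rangle\varphi$
by
\[
  \langle\st{call}\rangle\,\mu Z.\bigl(\langle\st{ret}\rangle\varphi\lor
  \langle\st{sim}\rangle Z\bigr)
\]
with a fresh variable $Z$, and dually for $[\jump]$. Here we regard $\st{call}$,
$\st{sim}$ and $\st{ret}$ as edge labels. By induction on formulas, for every
valuation of the free variables, a translated formula holds at a vertex of
$\mathfrak H$ in the graph of $\mathcal N'$ if and only if the original formula
holds at this vertex in $\mathfrak H$ under the restricted valuation. The system
$\mathcal N'$ and the translated formula are computable in polynomial time. This
proves the upper bound.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

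We have determined all first-order interpretations between the levels of the
collapsible pushdown hierarchy, and between these levels and the levels of the
nested pushdown tree hierarchy. The two hierarchies behave very differently.
Collapse links define an infinite order at level $2$ and arithmetic at level
$3$, after which no new structures become interpretable. Jump edges do not
define an infinite order at any level.

Our results on first-order logic concern expressive power, and they yield no new
first-order decision procedure. In particular, we do not treat first-order model
checking on $\NPT_n$ for $n\geq3$, which is also asked for in \cite{Kar12}. Nor
do we decide whether $\NPT_{n+1}\leq\NPT_n$ for some $n\geq2$. Finally, the
argument for Proposition \ref{prop:npt1} needs bounded degree, so it does not
apply to $\varepsilon$-contractions of level $1$.

\end{document}
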